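\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ck}{C_k^{(\rho)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Poisson kernel and Green function formulas
for hyperbolic balls
\footnotetext{2020 MS Classification: Primary 60J65; Secondary 60J45, 31C12.
{\it Key words and phrases}: hyperbolic Brownian motion, harmonic measure,
Green function, Gegenbauer series, Abel summation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a ball in the real hyperbolic space $\D^n$, $n\geq3$.
Byczkowski and Ma\l{}ecki computed the Gegenbauer transforms of the Poisson
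kernel and the Green function of $D$, and expanded both kernels in series.
We give a short proof of these four formulas. Both transforms are read off
from one family of smooth harmonic functions; for the Green function this
takes a single integration. Both series then follow from the Euclidean
Poisson integral. The proof needs no polar decomposition of the process,
no Feynman--Kac formula, and neither orthogonality nor completeness of
spherical harmonics.
\end{abstract}

\section{Introduction}

The Poisson kernel of a domain describes where Brownian motion leaves it,
and the Green function describes where the motion spends its time before
leaving. For a Euclidean ball both are elementary functions. For a ball in
the real hyperbolic space $\D^n$, $n\geq3$, they are series of Gegenbauer
polynomials with hypergeometric coefficients. These series, and the
corresponding Gegenbauer transforms, are the main results of Byczkowski and
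Ma\l{}ecki \cite{BM}.

The proof in \cite{BM} begins with stochastic differential equations for
the radial and angular parts of the process, which require knowing that
the origin is not hit. Each coefficient is then identified, by the
Feynman--Kac technique, with the gauge or the Green function of a
Schr\"odinger operator. This method was developed further in \cite{BMZ},
and one based on Girsanov's theorem and the skew product appears in
\cite{BCGM}.

There is also an analytic approach. Explicit expressions for the Poisson
kernel had been found earlier by Symeonidis \cite{S}. Cammarota and
Orsingher \cite{CO} derive its series by separating variables in geodesic
polar coordinates, and Cohl and Kalnins \cite{CK} expand the Green function
of the whole space in the same way. Separation of variables avoids the
stochastic calculus. Like \cite{BM}, however, it rests on the
orthogonality, normalization and completeness of the angular
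eigenfunctions. For a Green function one must also fit together a regular
and a singular solution of the radial equation, and convergence of the
series calls for a bound on the singular solution as the degree grows.

Our purpose is to prove the formulas of \cite{BM}, for every dimension
$n\geq3$ and every radius, without these tools. We start from a known fact:
a homogeneous harmonic polynomial of degree $k$, multiplied by a
hypergeometric factor $F_k(|y|^2)$, is harmonic on $\D^n$. This goes back
to Minemura and Samii, and so does, in Samii's case, the use of Euler's
integral for $F_k$; see \cite[Theorem 1 and Lemma 9]{J}. We verify it
directly, and optional stopping then gives the transform of the Poisson
kernel at once. The savings over separation of variables come from two
further steps.

First, Green's formula, applied to the same functions on the spheres that
enclose the pole, gives an equation of the \emph{first} order for the
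transform of the Green function. Its solution is a positive integral that
involves only $F_k$ and is visibly bounded by the Newtonian coefficient.
Nothing has to be matched at the pole, and the singular solution is never
estimated; it serves only to rewrite the integral in the notation of
\cite{BM}. Second, we compute both transforms about an \emph{arbitrary}
axis, which costs nothing. They then add up to the Euclidean Poisson
integral of the unknown measure, whose boundary limit yields the existence
of a density and its series together. Green's formula and Abel summation
are of course classical; our contribution is their use to shorten the
proof.

Section 2 contains the notation and three short auxiliary statements. The
Poisson kernel is treated in Section 3 and the Green function in Section 4.
Theorems \ref{thmP1}, \ref{thmP2}, \ref{thmG1} and \ref{thmG2} contain the
four theorems of Sections 3 and 4 of \cite{BM}. No result of the papers
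mentioned above is used in the proofs.

\section{Preliminaries}

We discuss in turn the hypergeometric functions, the Gegenbauer polynomials
and the hyperbolic Brownian motion. Throughout, $n\geq3$, $\rho=(n-2)/2$
and $k=0,1,2,\ldots$. The inner product in $\R^n$ is written $(x,y)$. The
sphere $S_R=\{|y|=R\}$ carries the Euclidean surface measure $\sigma_R$,
and $\omega_{n-1}=\sigma_1(S_1)=2\pi^{n/2}/\Gamma(n/2)$.

Let $F(\alpha,\beta;\gamma;z)=\sum_{i\geq0}
\frac{(\alpha)_i(\beta)_i}{(\gamma)_i\,i!}z^i$, where
$(\alpha)_i=\alpha(\alpha+1)\cdots(\alpha+i-1)$. For $z,s\in[0,1)$ put
\begin{equation*}
F_k(z)=F(k,-\rho;k+\tfrac n2;z),\qquad a_k(s)=s^kF_k(s^2),
\end{equation*}
so that $F_0=a_0=1$. The function $F_k$ solves the hypergeometric equation
$L_kf=0$, where
\begin{equation*}
L_kf=z(1-z)f''+\bigl(k+\rho+1-(k-\rho+1)z\bigr)f'+k\rho f .
\end{equation*}
For $k\geq1$ the numbers $(k)_i/(k+\frac n2)_i$ are the moments of a random
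variable $T\in[0,1]$ having the beta distribution with parameters
$k,\frac n2$. The binomial series thus gives Euler's formula
$F_k(z)=E(1-zT)^\rho$. Hence, for all $k\geq0$,
\begin{equation}\label{bound}
(1-z)^\rho\leq F_k(z)\leq1,\qquad 0\leq z<1 .
\end{equation}

The formulas for the Green function in \cite{BM} are written in terms of
the polynomial
\begin{equation*}
G_k(z)=F(-\rho,2-k-n;2-k-\tfrac n2;z).
\end{equation*}
For even $n$ and $k\geq1$ the series is understood to stop at $i=\rho$.
For even $n$ and $k=0$ the definition is replaced by
\begin{equation*}
G_0(z)=-\rho\sum_{\substack{0\leq i\leq n-2\\ i\neq\rho}}
\binom{n-2}{i}\frac{(-z)^i}{i-\rho}
-\rho\binom{n-2}{\rho}(-z)^\rho\log z .
\end{equation*}
We need $G_k$ only to evaluate the following integral, which plays no role
in Section 3.

\begin{prop}\label{integral}
For $0<R<r<1$,
\begin{equation*}
\int_R^r\frac{(1-s^2)^{n-2}}{s^{n-1}a_k(s)^2}\,ds
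=\frac1{2(k+\rho)}\left(\frac{G_k(R^2)}{R^{2k+2\rho}F_k(R^2)}
-\frac{G_k(r^2)}{r^{2k+2\rho}F_k(r^2)}\right).
\end{equation*}
\end{prop}

\begin{proof}
Put $f(z)=z^{-k-\rho}G_k(z)$ and $W=F_kf'-F_k'f$. It suffices to show that
\begin{equation}\label{wronskian}
W(z)=-(k+\rho)\,z^{-k-\rho-1}(1-z)^{n-2},
\end{equation}
and then to integrate $(f/F_k)'=W/F_k^2$ with $z=s^2$. For even $n$ and
$k=0$ we have $W=f'$, and \eqref{wronskian} is the binomial theorem. In all
other cases $f$ is the usual second solution of $L_kf=0$. Indeed,
\begin{equation*}
L_kz^j=j(j+k+\rho)z^{j-1}-(j+k)(j-\rho)z^j,\qquad j\in\R,
\end{equation*}
and the coefficients $g_i$ of $G_k$, truncated or not, satisfy
$(i+1)(i+1-k-\rho)g_{i+1}=(i-\rho)(i-k-2\rho)g_i$. Consequently
$W'=-\bigl(\frac{k+\rho+1}{z}+\frac{n-2}{1-z}\bigr)W$. This gives
\eqref{wronskian} up to a constant factor, which is fixed by
$F_k(0)=G_k(0)=1$.
\end{proof}

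The Gegenbauer polynomials are defined by
\begin{equation}\label{generating}
(1-2ht+h^2)^{-\rho}=\sum_{k=0}^\infty h^k\Ck(t),
\qquad |t|\leq1,\quad |h|<1 .
\end{equation}
For $t=\cos\theta$ the left-hand side equals
$(1-he^{i\theta})^{-\rho}(1-he^{-i\theta})^{-\rho}$. Since $(1-h)^{-\rho}$
has positive Taylor coefficients, it follows that
\begin{equation}\label{growth}
|\Ck(t)|\leq\Ck(1)=\binom{k+n-3}{k}.
\end{equation}
For $t=(\xi,\eta)$ with $\xi,\eta\in S_1$, the left-hand side of
\eqref{generating} equals $|h\xi-\eta|^{2-n}$. We abbreviate
$\Ck((\xi,\eta))$ to $\Ck(\xi,\eta)$. Thus
\begin{equation*}
H_{k,\eta}(h\xi)=h^k\,\Ck(\xi,\eta)
\end{equation*}
is the term of degree $k$ in the Taylor series of the Newtonian kernel
$y\mapsto|y-\eta|^{2-n}$. In particular, $H_{k,\eta}$ is a homogeneous
polynomial of degree $k$ and $\Delta H_{k,\eta}=0$. Applying
$1+\frac h\rho\frac{\partial}{\partial h}$ to \eqref{generating} we get
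\begin{equation}\label{euclid}
\frac{1-h^2}{|h\xi-\eta|^n}
=\sum_{k=0}^\infty\frac{k+\rho}{\rho}\,h^k\,\Ck(\xi,\eta),
\qquad 0\leq h<1 .
\end{equation}
The next lemma takes us from transforms to kernels.

\begin{lem}\label{inversion}
Let $\mu$ be a finite Borel measure on $S_1$ and let $\zeta\in S_1$.
Suppose that
\begin{equation*}
\int_{S_1}\Ck(\xi,\eta)\,\mu(d\xi)=\lambda_k\,\Ck(\zeta,\eta)
\qquad\text{for all $k\geq0$ and $\eta\in S_1$,}
\end{equation*}
where $\lambda_k=O(q^k)$ for some $q\in(0,1)$. Then $\mu$ has a continuous
density with respect to $\sigma_1$, given by the absolutely and uniformly
convergent series
\begin{equation*}
K(\eta)=\frac1{\omega_{n-1}}\sum_{k=0}^\infty
\frac{k+\rho}{\rho}\,\lambda_k\,\Ck(\zeta,\eta).
\end{equation*}
\end{lem}

\begin{proof}
Let $K_h$ be the same series with $h^k\lambda_k$ in place of $\lambda_k$.
By \eqref{growth} it converges absolutely and uniformly in
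$(h,\eta)\in[0,1]\times S_1$. For $h<1$ we may integrate \eqref{euclid}
against $\mu(d\xi)$ term by term, and the result is
$\omega_{n-1}K_h(\eta)$. Hence, for $f\in C(S_1)$,
\begin{equation*}
\int_{S_1}fK_h\,d\sigma_1=\int_{S_1}\left(\frac1{\omega_{n-1}}\int_{S_1}
\frac{1-h^2}{|h\xi-\eta|^n}\,f(\eta)\,d\sigma_1(\eta)\right)\mu(d\xi).
\end{equation*}
The expression in parentheses is the Euclidean Poisson integral of $f$ at
$h\xi$. It tends to $f(\xi)$ uniformly as $h\to1$ (see
\cite[Chapter 1]{ABR}). Therefore $\int fK\,d\sigma_1=\int f\,d\mu$.
\end{proof}

We realize $\D^n$ as the unit ball of $\R^n$ with the metric
$|dy|^2/(1-|y|^2)^2$ and the volume element $dV_n=(1-|y|^2)^{-n}dy$. The
hyperbolic Brownian motion $(X_t)_{t\geq0}$ is the diffusion generated by
the Laplace--Beltrami operator
\begin{align*}
\Delta_Bu&=(1-|y|^2)^2\Delta u+4\rho\,(1-|y|^2)\,(y,\nabla u)\\
&=(1-|y|^2)^n\dv\bigl((1-|y|^2)^{2-n}\nabla u\bigr).
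\end{align*}

\begin{lem}\label{harmonic}
For $\eta\in S_1$ the function $u_{k,\eta}(y)=F_k(|y|^2)H_{k,\eta}(y)$ is
smooth on $\D^n$ and satisfies $\Delta_Bu_{k,\eta}=0$. Moreover,
\begin{equation}\label{u}
u_{k,\eta}(s\xi)=a_k(s)\,\Ck(\xi,\eta),\qquad 0\leq s<1,\quad\xi\in S_1 .
\end{equation}
\end{lem}

\begin{proof}
Only the equation needs to be checked. Write $z=|y|^2$, $H=H_{k,\eta}$ and
$u=u_{k,\eta}$. From $\Delta H=0$ and $(y,\nabla H)=kH$ we obtain
\begin{equation*}
\Delta u=4\bigl(zF_k''+(k+\rho+1)F_k'\bigr)H,\qquad
(y,\nabla u)=(2zF_k'+kF_k)H .
\end{equation*}
Hence $\Delta_Bu=4(1-z)(L_kF_k)H=0$.
\end{proof}

From now on we fix $0<r<1$, the ball $D=\{|y|<r\}$ and a point $x\in D$.
We write $x=|x|\zeta$ with $\zeta\in S_1$, chosen arbitrarily if $x=0$, and
$\cos\theta=(\zeta,y)/|y|$ for $y\neq0$. Let $\tau_D$ be the first exit
time from $D$. The Green function is
$G_D(x,y)=\int_0^\infty p_t^D(x,y)\,dt$, where $p_t^D$ is the transition
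density, with respect to $V_n$, of the process killed at time $\tau_D$.

We use two textbook facts, valid for every relatively compact domain with
smooth boundary in a connected noncompact Riemannian manifold (see
\cite{C}, \cite{G}). First, $E^x\tau_D<\infty$ and Dynkin's formula holds:
\begin{equation}\label{dynkin}
u(x)=E^xu(X_{\tau_D})-\int_DG_D(x,y)\,\Delta_Bu(y)\,dV_n(y),
\qquad u\in C^2(\D^n).
\end{equation}
Second, $G_D(x,\cdot)$ is smooth and annihilated by $\Delta_B$ on
$D\setminus\{x\}$, and it extends continuously by zero to $S_r$.

\section{Poisson kernel of the ball}

The Poisson kernel $P_r(x,\cdot)$ is the density, with respect to
$\sigma_r$, of the distribution of $X_{\tau_D}$ for the process started at
$x$. Its existence will be part of the conclusion. We begin with the
transform.

\begin{thm}\label{thmP1}
For $|x|<r$, $k\geq0$ and $\eta\in S_1$,
\begin{equation*}
E^x\,\Ck(X_{\tau_D}/r,\eta)
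=\left(\frac{|x|}{r}\right)^k\frac{F_k(|x|^2)}{F_k(r^2)}\,\Ck(\zeta,\eta).
\end{equation*}
In particular, for $\Phi=(\zeta,X_{\tau_D})/r$, the $k$th Gegenbauer
coefficient of the harmonic measure is
\begin{equation*}
\frac{E^x\Ck(\Phi)}{\Ck(1)}
=\left(\frac{|x|}{r}\right)^k\frac{F_k(|x|^2)}{F_k(r^2)} .
\end{equation*}
\end{thm}

\begin{proof}
Lemma \ref{harmonic} and \eqref{dynkin} give
$u_{k,\eta}(x)=E^xu_{k,\eta}(X_{\tau_D})$, that is,
\begin{equation*}
a_k(|x|)\,\Ck(\zeta,\eta)=a_k(r)\,E^x\,\Ck(X_{\tau_D}/r,\eta).
\end{equation*}
Divide by $a_k(r)$, which is positive by \eqref{bound}. For the second
formula take $\eta=\zeta$.
\end{proof}

\begin{thm}[Poisson kernel formula]\label{thmP2}
For $|x|<r$ the distribution of $X_{\tau_D}$ has the continuous density
\begin{equation*}
P_r(x,y)=\frac{\Gamma(\frac n2)}{2\pi^{n/2}r^{n-1}}\sum_{k=0}^\infty
\frac{k+\rho}{\rho}\left(\frac{|x|}{r}\right)^k
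\frac{F_k(|x|^2)}{F_k(r^2)}\,\Ck(\cos\theta),\qquad |y|=r .
\end{equation*}
The series converges absolutely and uniformly in $y\in S_r$.
\end{thm}

\begin{proof}
Let $\mu$ be the distribution of $X_{\tau_D}/r$ and put
$\lambda_k=a_k(|x|)/a_k(r)$. By \eqref{bound},
\begin{equation*}
0\leq\lambda_k\leq(1-r^2)^{-\rho}\,(|x|/r)^k .
\end{equation*}
Together with Theorem \ref{thmP1}, this shows that Lemma \ref{inversion}
applies. Scaling from $S_1$ to $S_r$ gives $P_r(x,y)=r^{1-n}K(y/r)$.
\end{proof}

\section{Green function of the ball}

We use Green's representation formula on a sphere that encloses the pole.
If $u$ is smooth on $\D^n$ with $\Delta_Bu=0$, and $G=G_D(x,\cdot)$, then
\begin{equation}\label{green}
u(x)=(1-R^2)^{2-n}\int_{S_R}(G\,\partial u-u\,\partial G)\,d\sigma_R,
\qquad |x|<R<r,
\end{equation}
where $\partial$ is the Euclidean radial derivative. To recall the reason,
apply \eqref{dynkin} to a function $v\in C_c^\infty(D)$ that equals $u$
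near $\{|y|\leq R\}$. Since $\Delta_BG=0$ away from $x$, we get
\begin{align*}
u(x)&=\int_{R<|y|<r}(v\,\Delta_BG-G\,\Delta_Bv)\,dV_n\\
&=\int_{R<|y|<r}\dv\bigl((1-|y|^2)^{2-n}(v\nabla G-G\nabla v)\bigr)\,dy,
\end{align*}
and the divergence theorem gives \eqref{green}.

The Gegenbauer coefficients of the Green function on $S_R$ are the numbers
\begin{equation*}
\widehat{(G_D)}_k(x,R)=\frac{1}{\omega_{n-1}R^{n-1}\Ck(1)}
\int_{S_R}\Ck(\cos\theta)\,G_D(x,y)\,d\sigma_R(y).
\end{equation*}
We put $c_n=1/(2\rho\,\omega_{n-1})=\Gamma(\frac n2-1)/(4\pi^{n/2})$.

\begin{thm}\label{thmG1}
For $|x|<R<r$, $k\geq0$ and $\eta\in S_1$,
\begin{equation}\label{Gtransform}
\int_{S_1}\Ck(\xi,\eta)\,G_D(x,R\xi)\,d\sigma_1(\xi)
=\gamma_k\,\Ck(\zeta,\eta),
\end{equation}
where
\begin{equation}\label{gamma}
\gamma_k=a_k(|x|)\,a_k(R)\int_R^r
\frac{(1-s^2)^{n-2}}{s^{n-1}a_k(s)^2}\,ds .
\end{equation}
In particular,
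\begin{equation*}
\widehat{(G_D)}_k(x,R)=\frac{c_n\,\rho}{k+\rho}\,|x|^kF_k(|x|^2)R^k
\left(\frac{G_k(R^2)}{R^{2k+2\rho}}
-\frac{G_k(r^2)}{r^{2k+2\rho}}\,\frac{F_k(R^2)}{F_k(r^2)}\right).
\end{equation*}
\end{thm}

\begin{proof}
Denote the left-hand side of \eqref{Gtransform} by $g(R)$. By \eqref{u},
formula \eqref{green} for $u=u_{k,\eta}$ reads
\begin{equation*}
u_{k,\eta}(x)=\frac{R^{n-1}}{(1-R^2)^{n-2}}\,(g\,a_k'-a_k\,g')(R)
=-\frac{R^{n-1}a_k(R)^2}{(1-R^2)^{n-2}}\left(\frac{g}{a_k}\right)'(R).
\end{equation*}
We solve for $(g/a_k)'$ and integrate from $R$ to $r$. Since $g(r-)=0$ and
$u_{k,\eta}(x)=a_k(|x|)\Ck(\zeta,\eta)$, this gives \eqref{Gtransform}.
The choice $\eta=\zeta$ shows that
$\widehat{(G_D)}_k(x,R)=\gamma_k/\omega_{n-1}$, and Proposition
\ref{integral} evaluates the integral in \eqref{gamma}.
\end{proof}

\begin{thm}[Green function formula]\label{thmG2}
For $|x|<|y|<r$,
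\begin{multline*}
G_D(x,y)=c_n\sum_{k=0}^\infty|x|^kF_k(|x|^2)\,|y|^k\\
\times\left(\frac{G_k(|y|^2)}{|y|^{2k+2\rho}}
-\frac{G_k(r^2)}{r^{2k+2\rho}}\,\frac{F_k(|y|^2)}{F_k(r^2)}\right)
\Ck(\cos\theta).
\end{multline*}
The series converges absolutely and uniformly on each sphere $S_R$ with
$|x|<R<r$.
\end{thm}

\begin{proof}
Let $R=|y|$. By \eqref{bound} we have $a_k(s)\leq s^k$ and
$a_k(s)^2\geq s^{2k}(1-s^2)^{n-2}$. The hyperbolic factor in \eqref{gamma}
therefore cancels, and
\begin{equation*}
0\leq\gamma_k\leq|x|^kR^k\int_R^\infty\frac{ds}{s^{2k+n-1}}
=\frac{R^{2-n}}{2(k+\rho)}\left(\frac{|x|}{R}\right)^k .
\end{equation*}
By \eqref{Gtransform}, Lemma \ref{inversion} applies to
$\mu(d\xi)=G_D(x,R\xi)\,d\sigma_1(\xi)$ with $\lambda_k=\gamma_k$. Two
continuous densities of $\mu$ agree everywhere, so
\begin{equation}\label{Gseries}
G_D(x,y)=\frac1{\omega_{n-1}}\sum_{k=0}^\infty
\frac{k+\rho}{\rho}\,\gamma_k\,\Ck(\cos\theta).
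\end{equation}
It remains to insert the value of
$\gamma_k/\omega_{n-1}=\widehat{(G_D)}_k(x,R)$ from Theorem \ref{thmG1}.
\end{proof}

\begin{rem*}
The case $|y|<|x|$ follows from the symmetry of $G_D$. In the form given by
\eqref{gamma} and \eqref{Gseries}, the Green function formula needs neither
Proposition \ref{integral} nor any distinction between even and odd $n$.
The integral representations in \cite[Section 5]{BM} are obtained there by
summing the series of Theorems \ref{thmP2} and \ref{thmG2}, under
additional hypotheses on $F_k$ or for $n=4,6$. We do not revisit that
computation.
\end{rem*}

\end{document}
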